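\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{hyp}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bxi}{\boldsymbol{\xi}}
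\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bfun}{\boldsymbol{f}}

\title{A short proof of the convergence of penalized barycenters\\ in the Wasserstein space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives an elementary proof of the theorem of Bigot, Cazelles and Papadakis on the convergence, in Bregman divergence, of the penalized Wasserstein barycenter of $n$ iid random measures. The transport cost is linearized at a single deterministic measure, namely a weighted mean of the estimator. It then only remains to bound an average of $n$ iid Lipschitz functions on a subset of $\R^d$. No subdifferential calculus, metric entropy or regularity of transport maps is used. The conclusion is also stronger: the rate $1/(\gamma^2n)$, where $\gamma$ is the penalization parameter, holds in every dimension and for every strictly convex lower semicontinuous penalty, with an explicit constant. Short proofs of the accompanying results on existence, stability and bias are included.
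\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$ be compact and convex, and equip the set $\PP_2(\Omega)$ of probability measures on $\Omega$ with the quadratic Wasserstein distance $W_2$. The barycenters introduced in \cite{AC11} average elements of this space, but they may be irregular and non-unique. For this reason, Bigot, Cazelles and Papadakis \cite{BCP19} associate to a distribution $\P$ on $\PP_2(\Omega)$ the minimizer $\mu_\P^\gamma$ of
\begin{equation}\label{eq:J}
J_\P^\gamma(\mu)=F_\P(\mu)+\gamma E(\mu),\qquad\text{where}\quad F_\P(\mu)=\int W_2^2(\mu,\nu)\,d\P(\nu).
\end{equation}
Here $\gamma>0$ and $E$ is a convex penalty. Given iid measures $\bnu_1,\dots,\bnu_n$ with law $\P$, one estimates $\mu_\P^\gamma$ by the penalized barycenter $\bmu_{\P_n}^\gamma$ of $\P_n=\frac1n\sum_i\delta_{\bnu_i}$. The error is measured by the symmetric Bregman divergence $d_E$.

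The main theorem of \cite{BCP19}, by which we mean the bound on the variance term $\E\,d_E^2(\bmu_{\P_n}^\gamma,\mu_\P^\gamma)$, comes in four parts (Theorems 4.5--4.8 there). This term tends to zero, and it is at most $C/(\gamma^2n)$ times an entropy integral. The integral is finite if $d=1$, and a version of it is finite for $d\ge2$ if $\Omega$ is smooth and uniformly convex and $E$ enforces both a Sobolev bound of high order and a lower bound on the density. We obtain all four parts from the single inequality
\begin{equation}\label{eq:main}
\E\,d_E^2(\bmu_{\P_n}^\gamma,\mu_\P^\gamma)\le\frac{289\,d\,\diam(\Omega)^4}{\gamma^2n},
\end{equation}
which needs none of these additional conditions.

The argument of \cite{BCP19} controls $F_{\P_n}-F_\P$ uniformly over an infinite-dimensional set of measures. This is more than is needed. At the random point $\bmu_{\P_n}^\gamma$, a lower bound on $F_{\P_n}$ is enough, and the convex function $F_{\P_n}$ lies above its tangent at any measure $m$. If $m$ is deterministic, the slope of this tangent is an average of iid Kantorovich potentials, which are Lipschitz functions on $\Omega$. We take for $m$ the mean of $\bmu_{\P_n}^\gamma$ weighted by the error $d_E(\bmu_{\P_n}^\gamma,\mu_\P^\gamma)$. The contribution of the expected slope then vanishes exactly, and only a fluctuation of order $n^{-1/2}$ is left.

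\subsection{Related work in the literature}

\paragraph*{The original proof.}
In \cite{BCP19}, optimality conditions are derived from a minimax theorem, a description of the subdifferential of $W_2^2$, and the rules for subdifferentials of sums and integrals. The variance term is then treated with a Glivenko--Cantelli theorem, a maximal inequality for empirical processes, entropy bounds for monotone and H\"older functions, and Caffarelli's regularity theory. None of these is used below. Beyond basic measure theory, our tools are Kantorovich's duality, Jensen's inequality and the almost everywhere differentiability of Lipschitz functions.

\paragraph*{Other convergence results for empirical barycenters.}
For the entropy penalty, a central limit theorem is proved in \cite{CEK21} under regularity assumptions. Stability estimates are given in \cite{Chi23} for barycenters in which the transport cost is regularized too. Metric entropy can be avoided by the algorithmic stability method of \cite{SSSS10}, as in \cite{Dvi20} for measures on a finite set and in \cite{CDM24} for unpenalized barycenters of regular measures. That method relies on a form of strong convexity, which is not assumed in \cite{BCP19} or here. Parametric rates without penalization are obtained in \cite{LPRS19} under bi-Lipschitz conditions on the optimal maps. A recent account is given in \cite[Section 1.2]{LZC26}. We are not aware of an earlier proof of \eqref{eq:main} in this generality.

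\paragraph*{Origin of the ingredients.}
Lemma \ref{lem:vi} is the classical variational inequality for a sum of two convex functions \cite[Chapter II]{ET76}. Estimating Bregman divergences from optimality conditions is standard for inverse problems \cite{BO04,BRH07}, and appears with a Wasserstein fidelity term in \cite{BFS12} and \cite{BCP19}. Lemma \ref{lem:osc} is a known type of estimate for Lipschitz random functions (compare \cite{JM75}), and we prove it by combining the usual proofs of Morrey's and Khintchine's inequalities. The closest precedent for our strategy is \cite{CLY23}, where a convex empirical risk on $\R^d$ is bounded below by its tangent at the population minimizer. That choice requires the rule for the subdifferential of an expectation. Taking the tangent at a size-biased mean of the estimator removes this step, and we have not seen it done elsewhere.

\subsection{Contributions and structure of the paper}

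\begin{itemize}
\item[-] Section \ref{sec:def} fixes the notation and states the only optimality condition that we use.
\item[-] Section \ref{sec:exist} treats existence and uniqueness, and recovers the stability theorem of \cite{BCP19} from the triangle inequality.
\item[-] Section \ref{sec:conv} deals with the bias term and states the main result, Theorem \ref{th:main}. Theorems 4.5--4.8 of \cite{BCP19} are deduced from it.
\item[-] Section \ref{sec:discuss} applies these results to measures observed through samples.
\item[-] Appendix \ref{app} contains the proofs. That of the main result is in Section \ref{app:main}.
\end{itemize}

\section{Definitions, notation and a first result}\label{sec:def}

\subsection{Wasserstein distance and Kantorovich's duality}

Unless stated otherwise, $\Omega$ is compact and convex, and $R=\diam(\Omega)$. Bold letters stand for random objects, $\|\cdot\|_2=(\E|\cdot|^2)^{1/2}$, and $\langle\phi,\mu\rangle=\int\phi\,d\mu$. The quantity $W_2^2(\mu,\nu)$ is the infimum of $\iint|x-y|^2d\pi$ over all couplings $\pi$ of $\mu$ and $\nu$. The distance $W_2$ metrizes weak convergence, so $\PP_2(\Omega)$ is compact \cite{Vil03}. Since $W_2\le R$, the triangle inequality gives
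\begin{equation}\label{eq:lip}
|W_2^2(\mu,\nu)-W_2^2(\mu,\nu')|\le 2R\,W_2(\nu,\nu').
\end{equation}
Kantorovich's duality \cite[Theorem 1.3]{Vil03} states that
\begin{equation}\label{eq:dual}
W_2^2(\mu,\nu)=\sup_{(\phi,\psi)}\ \langle\phi,\mu\rangle+\langle\psi,\nu\rangle,
\end{equation}
where $\phi,\psi$ are continuous and satisfy $\phi(x)+\psi(y)\le|x-y|^2$ on $\Omega\times\Omega$. Replacing $\phi$ by the larger function $\min_{y\in\Omega}\{|\cdot-y|^2-\psi(y)\}$, we may restrict the supremum to the pairs in which $\phi$ is $2R$-Lipschitz. We call these pairs \emph{admissible}. In particular, $F_\P$ is convex and continuous, with values in $[0,R^2]$.

\subsection{Penalties and Bregman divergence}

\begin{hyp}\label{hyp}
The penalty $E:\PP_2(\Omega)\to[0,+\infty]$ is convex and lower semicontinuous for weak convergence. Its domain $\DD(E)=\{E<+\infty\}$ is nonempty, and $E$ is strictly convex on it.
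\end{hyp}

This assumption is in force throughout. For compact $\Omega$, it is Assumption 2.1 of \cite{BCP19}.

\begin{defi}
For $\mu\in\DD(E)$, $\eta\in\PP_2(\Omega)$ and $0<t\le1$, let
\[
q_t(\mu,\eta)=\frac{E(\mu+t(\eta-\mu))-E(\mu)}{t},\qquad E'(\mu,\eta)=\lim_{t\downarrow0}q_t(\mu,\eta).
\]
By convexity, $q_t$ is nondecreasing in $t$, so the limit exists and is at most $E(\eta)-E(\mu)$. The \emph{symmetric Bregman divergence} between $\mu,\eta\in\DD(E)$ is
\[
d_E(\mu,\eta)=-E'(\mu,\eta)-E'(\eta,\mu)\in[0,+\infty].
\]
\end{defi}

This agrees with the divergence $\langle\nabla E(\mu)-\nabla E(\eta),\mu-\eta\rangle$ of \cite{BCP19} for both families of penalties considered there. Below, $f$ and $g$ denote the densities of $\mu$ and $\eta$.

\paragraph*{Smooth relative $G$-functionals.}
Let $\lambda$ be a finite positive measure on $\Omega$, and let $G:[0,\infty)\to[0,\infty)$ be strictly convex, differentiable and superlinear. Set $E_G(\mu)=\int G(f)\,d\lambda$ if $\mu=f\lambda$, and $E_G(\mu)=+\infty$ otherwise. This function is lower semicontinuous \cite[Lemma 9.4.3]{AGS08}. Monotone convergence gives $E_G'(\mu,\eta)=\int G'(f)(g-f)\,d\lambda$, so that
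\[
d_{E_G}(\mu,\eta)=\int(G'(f)-G'(g))(f-g)\,d\lambda .
\]
The same computation for the negative entropy gives the symmetrized Kullback--Leibler divergence, with no lower bound required on the densities.

\paragraph*{Sobolev penalties.}
For $\lambda=dx$ and a small $\alpha>0$, set
\begin{equation}\label{eq:sob}
E(\mu)=E_G(\mu)+\|f\|_{H^k(\Omega)}^2\ \text{ if } f\in H^k(\Omega)\text{ and }f\ge\alpha,\qquad E(\mu)=+\infty\ \text{ otherwise}.
\end{equation}
This function is lower semicontinuous because closed balls of $H^k(\Omega)$ are weakly compact and the constraint $f\ge\alpha$ is weakly closed. Expanding the square gives $d_E(\mu,\eta)=d_{E_G}(\mu,\eta)+2\|f-g\|^2_{H^k(\Omega)}$.

\subsection{A variational inequality}

The following optimality condition does not involve any derivative of the transport cost.

\begin{lemma}\label{lem:vi}
Let $\Q$ be a distribution on $\PP_2(\Omega)$ and let $\mu$ minimize $J_\Q^\gamma$. For all $\eta\in\PP_2(\Omega)$ and $0<t\le1$,
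\begin{equation}\label{eq:vi}
-\gamma\,q_t(\mu,\eta)\le F_\Q(\eta)-F_\Q(\mu).
\end{equation}
The same bound therefore holds for $-\gamma E'(\mu,\eta)$.
\end{lemma}

\section{Existence, uniqueness and stability}\label{sec:exist}

\subsection{Existence and uniqueness}

The direct method applies at once to a general $\P$, as in \cite[Proposition 2.1]{CEK21}.

\begin{thm}\label{th:exist}
Let $\Omega$ be closed and convex, possibly unbounded, and suppose that $F_\P$ is finite on $\PP_2(\Omega)$. For every $\gamma>0$, the functional $J_\P^\gamma$ has a unique minimizer $\mu_\P^\gamma$. It belongs to $\DD(E)$, and every minimizing sequence converges weakly to it.
\end{thm}

\begin{rmq}
Theorems 3.1 and 3.2 of \cite{BCP19} only ask for lower semicontinuity with respect to $W_2$. On an unbounded set this is not enough. Take $\Omega=\R$, $\P=\delta_{\delta_0}$, $\gamma=1$ and $E=(M-1)^2+N$, where $M(\mu)=\int x^2d\mu$ and $N(\mu)=\int|\int e^{isx}d\mu(x)-1|^2e^{-s^2}ds$. Then $J_\P^1=\frac34+(M-\frac12)^2+N>\frac34$ everywhere, while $J_\P^1\to\frac34$ along $(1-\epsilon)\delta_0+\epsilon\delta_{1/\sqrt{2\epsilon}}$ as $\epsilon\to0$. From now on $\Omega$ is compact again, and the two notions coincide.
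\end{rmq}

\subsection{Stability}

Let $\mathcal T_{W_2}(\P,\Q)$ be the infimum of $\int W_2\,d\Pi$ over all couplings $\Pi$ of $\P$ and $\Q$.

\begin{thm}\label{th:stab}
For all distributions $\P,\Q$ on $\PP_2(\Omega)$ and all $\gamma>0$,
\[
d_E(\mu_\P^\gamma,\mu_\Q^\gamma)\le\frac{4R}{\gamma}\,\mathcal T_{W_2}(\P,\Q).
\]
\end{thm}

For $\P=\frac1n\sum_i\delta_{\nu_i}$ and $\Q=\frac1n\sum_i\delta_{\eta_i}$, every permutation $\sigma$ defines a coupling. The right-hand side is then at most $\frac{4R}{\gamma n}\min_\sigma\sum_iW_2(\nu_i,\eta_{\sigma(i)})$, which is Theorem 3.3 of \cite{BCP19}.

\section{Convergence properties}\label{sec:conv}

\subsection{The bias term}

A \emph{population barycenter} is a minimizer of $F_\P$ over $\PP_2(\Omega)$.

\begin{thm}\label{th:bias}
Suppose that the closure of $\DD(E)$ contains a population barycenter $\mu_\P^0$. Then every cluster point of $\mu_\P^\gamma$ as $\gamma\to0$ is a population barycenter. If $\mu_\P^0$ is the only one, then $W_2(\mu_\P^\gamma,\mu_\P^0)\to0$. If moreover $\mu_\P^0\in\DD(E)$, then for every continuous function $\xi$ on $\Omega$,
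\[
E(\mu_\P^\gamma)-E(\mu_\P^0)-\langle\xi,\mu_\P^\gamma-\mu_\P^0\rangle\longrightarrow0 .
\]
\end{thm}

With $\xi=\nabla E(\mu_\P^0)$, this is Theorem 4.4 of \cite{BCP19}. The condition on the closure of $\DD(E)$ is not written there, but it is necessary, since all cluster points lie in this closure.

\subsection{The variance term}

\begin{thm}[Main theorem]\label{th:main}
Let $\Omega\subset\R^d$ be compact and convex with diameter $R$, and let $E$ satisfy Assumption \ref{hyp}. For every distribution $\P$ on $\PP_2(\Omega)$, every $\gamma>0$ and every $n\ge1$,
\[
\big\|d_E(\bmu_{\P_n}^\gamma,\mu_\P^\gamma)\big\|_2\le\frac{17R^2}{\gamma}\sqrt{\frac dn}\,.
\]
\end{thm}

Squaring gives \eqref{eq:main}. Convexity of $\Omega$ is not a restriction, since one can pass to the convex hull, which has the same diameter, and extend $E$ by $+\infty$. The dimension enters only through the following lemma, in which $\osc z=\max_\Omega z-\min_\Omega z$.

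\begin{lemma}\label{lem:osc}
Let $\bphi_1,\dots,\bphi_n$ be iid with values in a finite set of $L$-Lipschitz functions on $\Omega$, and let $\bZ=\frac1n\sum_i(\bphi_i-\E\bphi_i)$. Then $\|\osc\bZ\|_2\le8LR\sqrt{d/n}$.
\end{lemma}

Let us check that Theorem \ref{th:main} contains the four statements of \cite{BCP19}.

\paragraph*{Convergence, and the one-dimensional case.}
Theorem 4.5 there asserts that the variance term tends to zero, and Theorem 4.7 that it is at most $C/(\gamma^2n)$ when $d=1$. Both are immediate from \eqref{eq:main}.

\paragraph*{The entropy bound.}
Theorem 4.6 there bounds the variance term by
\[
\frac{C\,I(1,\HH)\,\|H\|_{\LL_2(\P)}}{\gamma^2n},
\]
where $C$ depends on $\Omega$, $H$ is an envelope of the class $\HH=\{W_2^2(\mu,\cdot):\mu\in\PP_2(\Omega)\}$, and $I(1,\HH)$ is a supremum of integrals $\int_0^1\sqrt{1+\log N_\epsilon}\,d\epsilon$ with covering numbers $N_\epsilon\ge1$. Thus $I(1,\HH)\ge1$. If $a,b\in\Omega$ and $|a-b|=R$, then $H(\nu)\ge\max\{W_2^2(\delta_a,\nu),W_2^2(\delta_b,\nu)\}\ge R^2/4$. Hence \eqref{eq:main} gives this bound with $C=1156\,dR^2$.

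\paragraph*{The $d$-dimensional case with a Sobolev penalty.}
Theorem 4.8 there is the bound $\E\,d_{E_G}^2\le\E\,d_E^2\le C/(\gamma^2n)$ for the penalty \eqref{eq:sob}, when $k>d-1$ and $\Omega$ is uniformly convex with a $C^1$ boundary. Since $0\le d_{E_G}\le d_E$, it follows from \eqref{eq:main}, without these conditions on $k$ and $\Omega$.

\section{Discussion}\label{sec:discuss}

Suppose that each $\bnu_i$ is only observed through at least $p$ points, which are iid with law $\bnu_i$ conditionally on $\bnu_i$. Let $\Omega$ have nonempty interior, and take $G(u)=u^2/2$ and $\lambda=dx$. Let $E$ be either the penalty \eqref{eq:sob}, as in \cite[Section 5]{BCP19}, or simply $E_G$. In both cases $d_E$ dominates the squared $\LL_2(\Omega)$ distance between densities. Assume that the population barycenter $\mu_\P^0$ is unique and lies in $\DD(E)$.

Write $f_\P^\gamma$ and $f_\P^0$ for the densities of $\mu_\P^\gamma$ and $\mu_\P^0$, and $\hat\bfun$ for that of the penalized barycenter of the $n$ observed empirical measures. Theorems \ref{th:stab} and \ref{th:main} give
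\[
\E\|\hat\bfun-f_\P^0\|_{\LL_2(\Omega)}^2\le
\underbrace{\frac{12R\,r_p}{\gamma}}_{\text{stability}}
+\underbrace{\frac{51R^2}{\gamma}\sqrt{\frac dn}}_{\text{variance}}
+\underbrace{3\|f_\P^\gamma-f_\P^0\|_{\LL_2(\Omega)}^2}_{\text{bias}} .
\]
Here $r_p$ is the supremum of the expected $W_2$ distance between a measure on $\Omega$ and its empirical version based on at least $p$ points. By \cite[Theorem 1]{FG15}, $r_p\to0$, and $r_p=O(p^{-1/4})$ if $d\le3$. On its domain $E$ is a squared Hilbert norm, so the parallelogram identity yields
\[
\tfrac18\|f_\P^\gamma-f_\P^0\|_{\LL_2(\Omega)}^2\le\tfrac12E(\mu_\P^\gamma)+\tfrac12E(\mu_\P^0)-E\big(\tfrac12(\mu_\P^\gamma+\mu_\P^0)\big).
\]
The right-hand side tends to zero with $\gamma$, by Theorem \ref{th:bias} and lower semicontinuity. The estimator is therefore consistent whenever $\gamma\to0$, $\gamma^2n\to\infty$ and $r_p/\gamma\to0$. This recovers the final conclusion of \cite{BCP19}, and shows that the plain $\LL_2$ penalty suffices in every dimension.

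\appendix

\section{Proofs}\label{app}

\subsection{Proof of the variational inequality}

\begin{proof}[Proof of Lemma \ref{lem:vi}]
Let $\mu_t=\mu+t(\eta-\mu)$. The minimality of $\mu$ and the convexity of $F_\Q$ give
\[
\gamma\big(E(\mu)-E(\mu_t)\big)\le F_\Q(\mu_t)-F_\Q(\mu)\le t\big(F_\Q(\eta)-F_\Q(\mu)\big).\qedhere
\]
\end{proof}

\subsection{Proof of existence, uniqueness and stability}

\begin{proof}[Proof of Theorem \ref{th:exist}]
Fix $x_0\in\Omega$. Since $W_2^2(\mu,\delta_{x_0})\le2F_\P(\mu)+2F_\P(\delta_{x_0})$, a minimizing sequence has bounded second moments. It is thus tight, and its weak cluster points lie in $\PP_2(\Omega)$. Formula \eqref{eq:dual} remains valid on an unbounded $\Omega$ with bounded continuous pairs, so $W_2^2(\cdot,\nu)$ is convex and weakly lower semicontinuous. By Fatou's lemma and Assumption \ref{hyp}, every cluster point minimizes $J_\P^\gamma$. Minimizers lie in $\DD(E)$, where $J_\P^\gamma$ is strictly convex, so there is only one.
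\end{proof}

This also settles measurability. If $(\nu_1,\dots,\nu_n)$ varies along a convergent sequence, then $F_{\P_n}$ converges uniformly by \eqref{eq:lip}, so the penalized barycenters form a minimizing sequence for the limit problem. Hence $\bmu_{\P_n}^\gamma$ is a continuous function of the sample, and $d_E(\bmu_{\P_n}^\gamma,\mu_\P^\gamma)$ is a pointwise limit of Borel functions of the sample.

\begin{proof}[Proof of Theorem \ref{th:stab}]
Let $h(\nu)=W_2^2(\mu_\Q^\gamma,\nu)-W_2^2(\mu_\P^\gamma,\nu)$. Apply Lemma \ref{lem:vi} to $\P$ with $\eta=\mu_\Q^\gamma$ and to $\Q$ with $\eta=\mu_\P^\gamma$, and add the two inequalities. For every coupling $\Pi$ of $\P$ and $\Q$, we obtain from \eqref{eq:lip}
\[
\gamma\,d_E(\mu_\P^\gamma,\mu_\Q^\gamma)\le\int\big(h(\nu)-h(\nu')\big)\,d\Pi(\nu,\nu')\le4R\int W_2\,d\Pi.\qedhere
\]
\end{proof}

\subsection{Proof of the convergence of the bias term}

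\begin{proof}[Proof of Theorem \ref{th:bias}]
For $\eta\in\DD(E)$ we have $F_\P(\mu_\P^\gamma)\le F_\P(\eta)+\gamma E(\eta)$. As $F_\P$ is continuous, every cluster point minimizes $F_\P$ over the closure of $\DD(E)$. This proves the first claim, and the second follows by compactness. If $\mu_\P^0\in\DD(E)$, the inequalities $J_\P^\gamma(\mu_\P^\gamma)\le J_\P^\gamma(\mu_\P^0)$ and $F_\P(\mu_\P^\gamma)\ge F_\P(\mu_\P^0)$ give $E(\mu_\P^\gamma)\le E(\mu_\P^0)$. By lower semicontinuity, $E(\mu_\P^\gamma)\to E(\mu_\P^0)$. The term in $\xi$ tends to zero by weak convergence.
\end{proof}

\subsection{Proof of the main theorem}\label{app:main}

\begin{proof}[Proof of Lemma \ref{lem:osc}]
There is nothing to prove if $\Omega$ is a point. Passing to its affine hull can only decrease $d$, so we may assume that $\Omega$ has nonempty interior. Let $\rho$ be the uniform probability on $\Omega$. For $x\in\Omega$ and $0<t\le1$, the image of $\rho$ under $y\mapsto x+t(y-x)$ is at most $t^{-d}\rho$, because $\Omega$ is convex. For a Lipschitz function $z$, integration along segments and H\"older's inequality thus give
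\[
|z(x)-\langle z,\rho\rangle|\le R\int_0^1\!\!\int_\Omega|\nabla z(x+t(y-x))|\,d\rho(y)\,dt\le R\int_0^1t^{-1/2}\,\|\nabla z\|_{\LL_{2d}(\rho)}\,dt .
\]
Hence $\osc z\le4R\,\|\nabla z\|_{\LL_{2d}(\rho)}$.

At $\rho$-almost every $x$, all the possible values of $\bphi_1$ are differentiable. Fix such an $x$ and let $\bxi_i=\nabla\bphi_i(x)-\nabla\tilde\bphi_i(x)$, where $(\tilde\bphi_i)$ is an independent copy of $(\bphi_i)$. These vectors are independent and symmetric, and $|\bxi_i|\le2L$. By Jensen's inequality,
\[
\E|n\nabla\bZ(x)|^{2d}\le\E\Big|\sum_{i=1}^n\bxi_i\Big|^{2d}=\sum_{i_1,\dots,i_{2d}}\E\big[(\bxi_{i_1}\cdot\bxi_{i_2})\cdots(\bxi_{i_{2d-1}}\cdot\bxi_{i_{2d}})\big].
\]
By symmetry, a term vanishes unless its $2d$ positions can be split into pairs carrying equal indices. There are $1\cdot3\cdots(2d-1)\le d^d$ pairings, and $n^d$ choices of indices for each. So the sum is at most $(dn)^d(2L)^{2d}$. Integrating in $x$, we get
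\[
\|\osc\bZ\|_2\le\big(\E(\osc\bZ)^{2d}\big)^{1/(2d)}\le4R\cdot2L\sqrt{d/n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Write $F=F_\P$, $F_n=F_{\P_n}$, $\mu=\mu_\P^\gamma$, $\bmu_n=\bmu_{\P_n}^\gamma$ and $\bD=d_E(\bmu_n,\mu)$. By Lemma \ref{lem:vi}, $0\le\bD\le2R^2/\gamma$. We may assume that $\E\bD>0$, and we define a deterministic measure $m\in\PP_2(\Omega)$ by $m=\E[\bD\bmu_n]/\E\bD$. In other words,
\begin{equation}\label{eq:m}
\E\big[\bD\,\langle g,m-\bmu_n\rangle\big]=0\quad\text{for every deterministic continuous function }g.
\end{equation}

\emph{Step 1: optimality.}
The function $q_t(\mu,\cdot)$ is convex and lower semicontinuous, so it is a supremum of maps $\langle g,\cdot\rangle$ with $g$ continuous \cite[Chapter I, Proposition 3.1]{ET76}. Hence \eqref{eq:m} gives Jensen's inequality $\E[\bD]\,q_t(\mu,m)\le\E[\bD\,q_t(\mu,\bmu_n)]$. Together with \eqref{eq:vi} for $\P$ and $\eta=m$, it yields
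\[
-\gamma\,\E\big[\bD\,q_t(\mu,\bmu_n)\big]\le\E[\bD]\,\big(F(m)-F(\mu)\big).
\]
By \eqref{eq:vi} and the minimality of $\bmu_n$, we have $-R^2\le\gamma q_t(\mu,\bmu_n)\le\gamma(E(\bmu_n)-E(\mu))\le R^2$. Letting $t\downarrow0$, we may therefore replace $q_t$ by $E'$ in the last display. Lemma \ref{lem:vi} for $\P_n$ gives $-\gamma E'(\bmu_n,\mu)\le F_n(\mu)-F_n(\bmu_n)$. We multiply this inequality by $\bD$, take expectations and add, to find
\begin{equation}\label{eq:step1}
\gamma\,\E\bD^2\le\E\big[\bD\,\big(\bS+F_n(m)-F_n(\bmu_n)\big)\big],\qquad\bS=(F_n-F)(\mu)-(F_n-F)(m).
\end{equation}
Since $\mu$ and $m$ are deterministic, $\bS$ is the centered average of $n$ iid variables with values in $[-R^2,R^2]$. Thus $\|\bS\|_2\le R^2/\sqrt n$.

\emph{Step 2: linearization at $m$.}
Fix $\epsilon>0$. By \eqref{eq:dual}, the open sets
\[
\{\nu:\ \langle\phi,m\rangle+\langle\psi,\nu\rangle>W_2^2(m,\nu)-\epsilon\},\qquad(\phi,\psi)\text{ admissible},
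\]
cover the compact space $\PP_2(\Omega)$. Take a finite subcover, and let $(\phi_\nu,\psi_\nu)$ be the pair of the first set in it that contains $\nu$. The map $\nu\mapsto\phi_\nu$ is Borel and takes finitely many values. As $\langle\phi_\nu,\eta\rangle+\langle\psi_\nu,\nu\rangle\le W_2^2(\eta,\nu)$, we have
\[
W_2^2(m,\nu)-W_2^2(\eta,\nu)\le\langle\phi_\nu,m-\eta\rangle+\epsilon\qquad\text{for all }\eta,\nu\in\PP_2(\Omega).
\]
Set $\bar\phi=\int\phi_\nu\,d\P(\nu)$ and $\bZ=\frac1n\sum_i\phi_{\bnu_i}-\bar\phi$. Taking $\eta=\bmu_n$ and averaging over $\nu=\bnu_1,\dots,\bnu_n$ gives
\begin{equation}\label{eq:step2}
F_n(m)-F_n(\bmu_n)\le\langle\bar\phi,m-\bmu_n\rangle+\osc\bZ+\epsilon .
\end{equation}

\emph{Step 3: conclusion.}
Insert \eqref{eq:step2} into \eqref{eq:step1}. The term in $\bar\phi$ vanishes by \eqref{eq:m}. The Cauchy--Schwarz inequality and Lemma \ref{lem:osc} with $L=2R$ then give
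\[
\gamma\|\bD\|_2^2\le\E\big[\bD\,(\bS+\osc\bZ+\epsilon)\big]\le\|\bD\|_2\Big(\frac{R^2}{\sqrt n}+16R^2\sqrt{\frac dn}+\epsilon\Big).
\]
It remains to divide by $\gamma\|\bD\|_2$ and to let $\epsilon\to0$.
\end{proof}

\end{document}
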